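\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pn}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\stab}{stab}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\BB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sG}{\mathsf G}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Fbar}{\overline F}
\newcommand{\Fun}{F^{\mathrm{un}}}
\newcommand{\Ftame}{F^{\mathrm{tame}}}
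\newcommand{\semi}{_{\mathrm{ss}}}
\newcommand{\unip}{_{\mathrm{un}}}
\newcommand{\tsemi}{_{\mathrm{ts}}}
\newcommand{\tunip}{_{\mathrm{tu}}}

\begin{document}

\begin{abstract}
Let $\gamma$ be an element of a reductive group over a discretely
valued field, and suppose that $\gamma$ fixes a point of the
Bruhat--Tits building.  A theorem of Spice lifts the Jordan
decomposition of the reduction of $\gamma$ to a topological Jordan
decomposition of $\gamma$.  We give a short proof, the same in all
characteristics, by describing the absolutely semisimple part both
as a point of a torus and as a polynomial in $\gamma$ with integral
coefficients.
\end{abstract}

\title{Topological Jordan decompositions by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G25.  Secondary 22E35, 14L15.}
\maketitle

\addtocounter{section}{-1}

\section{Introduction}

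In \cite[p.~226]{kazhdan}, Kazhdan factors an invertible matrix over
the integers of a non-Archimedean local field into two commuting
parts, now called its absolutely semisimple and topologically
unipotent parts.  In \cite[\S 3]{hales}, Hales does the same for
unramified groups, and records that this topological Jordan
decomposition reduces to the ordinary one over the residue field.
When the residue field is finite, both parts are limits of powers of
the given element, and such statements follow quickly.

In \cite{spice}, Spice allows an arbitrary connected reductive group
$\bG$ and an arbitrary perfect residue field, so that limits of
powers are no longer available.  His main result, Theorem 2.38 of
\emph{loc.\ cit.}, says that an element $\gamma$ fixing a point $x$
of the building has a topological Jordan decomposition that lifts
the Jordan decomposition of its image in the possibly disconnected
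reductive quotient at $x$.  The decomposition is constructed in the
centraliser of the semisimple part of $\gamma$, by separate arguments
in zero and positive residual characteristic, the latter requiring a
tame extension that moves an element into a parahoric subgroup (Lemma
2.32 and Proposition 2.36 of \emph{loc.\ cit.}).  It is then related
to the point $x$ through an analogue of the fixed-point theorem of
Prasad and Yu \cite{prasad-yu} and a connectedness argument in the
building (see \cite[Proposition 2.33 and Lemmata 2.34--2.35]{spice}).

Shorter arguments are known in special cases.  In
\cite[Lemmata B.1.6--B.1.7]{bv}, Bezrukavnikov and Varshavsky treat
bounded semisimple elements of split groups over $k(\!(t)\!)$, with
$k$ algebraically closed.  They start from the splitting of
$k[\![t]\!]^\times$ into constants and principal units, and recover
the decomposition as a limit of Jordan decompositions in congruence
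quotients.  In \cite[\S 3.3]{he}, He observes that their method
extends to non-split groups and to $W(k)[1/p]$.  In his account the
element is still semisimple, the field is complete with algebraically
closed residue field, and topological unipotence is defined by
eigenvalues, not by the building.  In \cite[\S 4]{cotner}, Cotner
constructs a ``fake Jordan decomposition'' of a matrix over a
Henselian local ring with algebraically closed residue field (see
Lemma 4.3 of \emph{loc.\ cit.}), and applies it, by embedding in
$\GL_n$, to the ordinary Jordan decomposition in reductive group
schemes.

In this paper, we prove Spice's theorem in its full generality
(Theorem \ref{thm:main}) by combining the splitting of the units used
in \cite{bv} with a matrix construction of the kind used in
\cite{kazhdan} and \cite{cotner}.  Embed $\bG$ in $\GL_n$ so that the
stabiliser of $x$ consists of the integral points, and replace each
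eigenvalue of the semisimple part of $\gamma$ by the multiplicative
representative of its residue class.  The resulting matrix lies in
$\bG$, because this replacement respects multiplicative relations.
It is rational and integral, and has the correct reduction, because
it is given by an integral interpolation polynomial (Lemma
\ref{lem:matrix}).  The remaining factor is topologically unipotent,
as one sees by going far enough out in a single apartment (Lemma
\ref{lem:borel}).

The proof takes no limits, and does not distinguish cases according
to the characteristic, the ramification of $\bG$, or the
semisimplicity of $\gamma$.  From Bruhat--Tits theory it needs only
the descriptions, recalled in \S\ref{subsec:facts}, of the groups
that occur in the statement.  From \cite{spice} it takes only
definitions.  The analogue of the Prasad--Yu theorem is neither used
nor re-proved.  In \S\ref{subsec:unique}, which is not needed for the
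main theorem, we recover the uniqueness and tameness results of
\cite{spice}.

\section{Matrices}

Let
\begin{itemize}
\item $F$ be a field that is Henselian for a non-trivial discrete
valuation $\ord$, and whose residue field $\ff$ is perfect,
\item $\Fbar$ an algebraic closure of $F$, with residue field
$\ol\ff$, and
\item $\Fun$ the maximal unramified extension of $F$ in $\Fbar$.
\end{itemize}
The valuation extends uniquely to $\Fbar$.  For a field $E$ between
$F$ and $\Fbar$, write $E_0$ for its valuation ring, $E_0^\times$ for
the group of units, and $E_{0+}^\times$ for the group of units with
residue $1$.  A bar over an integral scalar, polynomial, or matrix
denotes its reduction.

The notion of absolute semisimplicity depends on one further datum,
which we fix throughout:
\begin{itemize}
\item a $\Gal(\Fun/F)$-stable subgroup $\cF$ of $(\Fun_0)^\times$
that reduction maps isomorphically onto $\ol\ff{}^\times$.
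\end{itemize}

\begin{rk}
The fields considered in \cite[\S 2.2]{spice} are the discretely
valued algebraic extensions of complete fields with perfect residue
field.  They are Henselian, and for them we take $\cF$ to be the
group denoted by $\cF(F)$ in \S 2.3 of \emph{loc.\ cit.}  In positive
residual characteristic, it consists of the Teichm\"uller
representatives.  In residual characteristic $0$, it is the
multiplicative group of the algebraic closure, in $\Fun$, of a chosen
coefficient field of $F$.
\end{rk}

\begin{dn}
For $\lambda \in \Fbar_0^\times$, let $\tau(\lambda)$ be the element
of $\cF$ with the same residue as $\lambda$.  If all eigenvalues of
$\gamma \in \GL_n(\Fbar)$ are units, then let
$\tau(\gamma) \in \GL_n(\Fbar)$ be the matrix that, for every
eigenvalue $\lambda$, acts by the scalar $\tau(\lambda)$ on the
generalised $\lambda$-eigenspace of $\gamma$.
\end{dn}

The map $\tau : \Fbar_0^\times \to \cF$ is a homomorphism.  It
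commutes with $\Aut(\Fbar/F)$, since that group preserves both $\ord$
and $\cF$.

The next lemma is the classical construction of the semisimple part
of a matrix by the Chinese remainder theorem (see
\cite[Proposition 4.2]{borel}), carried out over $F_0$.  Compare
\cite[Lemma 4.3]{cotner}.

\begin{lm}
\label{lem:matrix}
If $\gamma \in \GL_n(F_0)$, then the eigenvalues of $\gamma$ are
units, and $\tau(\gamma)$
\begin{itemize}
\item is a polynomial in $\gamma$ with coefficients in $F_0$,
\item belongs to $\GL_n(F_0)$, and
\item reduces to the semisimple part of $\ol\gamma$.
\end{itemize}
\end{lm}

\begin{proof}
The characteristic polynomial $f \in F_0[X]$ of $\gamma$ is monic and
its constant term is a unit, so its roots
$\lambda_1, \dots, \lambda_n$ are units.  For $\zeta$ in the set
$Z = \{\tau(\lambda_1), \dots, \tau(\lambda_n)\}$, put
$$
f_\zeta = \prod_{i \,:\, \tau(\lambda_i) = \zeta} (X - \lambda_i).
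$$
Roots that are conjugate over $\Fun$ have the same image under
$\tau$.  Thus $f_\zeta$ is a product of monic irreducible factors
(separable or not) of $f$ over $\Fun$, and so lies in $\Fun_0[X]$.
For $\zeta \ne \zeta'$, the resultant of $f_\zeta$ and $f_{\zeta'}$
is a product of differences of roots with distinct residues.  It is
therefore a unit, so that $f_\zeta$ and $f_{\zeta'}$ generate the
unit ideal of $\Fun_0[X]$.  By the Chinese remainder theorem, there
is a unique $P \in \Fun_0[X]$ of degree less than $n$ such that
\begin{equation}
\tag{$*$}
P \equiv \zeta \pmod{f_\zeta}
\qquad\text{for all $\zeta \in Z$.}
\end{equation}
Each $\sigma \in \Gal(\Fun/F)$ permutes $Z$ and carries $f_\zeta$ to
$f_{\sigma\zeta}$, so, by uniqueness, it fixes $P$.  That is,
$P \in F_0[X]$.

Since $f_{\tau(\lambda)}(\gamma)$ annihilates the generalised
$\lambda$-eigenspace of $\gamma$, we have by ($*$) that
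$P(\gamma) = \tau(\gamma)$.  The eigenvalues of this integral matrix
are units, so it lies in $\GL_n(F_0)$.

Finally, the characteristic polynomial of $\ol\gamma$ is the product
of the polynomials $\ol{f_\zeta} = (X - \ol\zeta)^{\deg f_\zeta}$,
and the residues $\ol\zeta$ are distinct.  Reducing ($*$) shows that
$\ol P(\ol\gamma)$ acts by $\ol\zeta$ on the generalised
$\ol\zeta$-eigenspace of $\ol\gamma$.  It is therefore the semisimple
part of $\ol\gamma$.
\end{proof}

\section{Reductive groups}

\subsection{Definitions and notation}

Let
\begin{itemize}
\item $\bG$ be a connected reductive $F$-group, and $G = \bG(F)$,
\item $\BB(\bG, F)$ its enlarged Bruhat--Tits building,
\item $G_x^+$, for $x \in \BB(\bG, F)$, the pro-unipotent radical of
the parahoric subgroup at $x$, and
\item $\sG_x$ the possibly disconnected reductive quotient at $x$,
whose group of points over the residue field of an unramified
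extension $L/F$ is $\stab_{\bG(L)}(x)/\bG(L)_x^+$.
\end{itemize}
We write $\gamma = \gamma\semi\gamma\unip$ for the ordinary Jordan
decomposition in $\bG(\Fbar)$; its factors need not be $F$-rational
when $\gamma$ is.  The character and cocharacter lattices of a torus
$\bT$ are $\bX^*(\bT)$ and $\bX_*(\bT)$.

The following notions are those of
\cite[Definitions 2.3, 2.15, and 2.23]{spice}.

\begin{dn}
The \emph{character values} of a semisimple element $t$ are the
scalars $\chi(t)$, for $\chi$ a character of a maximal $\Fbar$-torus
of $\bG$ that contains $t$.  An element of $G$ is
\begin{itemize}
\item \emph{absolutely $F$-semisimple} if it is semisimple, with all
character values in $\cF$, and
\item \emph{topologically $F$-unipotent} if it lies in $\bG(E)_y^+$
for some finite extension $E/F$ and some $y \in \BB(\bG, E)$.
\end{itemize}
\end{dn}

\begin{dn}
A \emph{topological $F$-Jordan decomposition} of $\gamma \in G$ is a
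factorisation
$\gamma = \gamma\tsemi\gamma\tunip = \gamma\tunip\gamma\tsemi$
in $G$ for which
\begin{itemize}
\item $\gamma\tsemi$ is absolutely $F$-semisimple,
\item $\gamma\tunip$ is topologically $F$-unipotent, and
\item some $\Fbar$-torus of $\bG$ contains both $\gamma\tsemi$ and
$\gamma\semi$.
\end{itemize}
\end{dn}

\begin{rk}
\label{rem:values}
Suppose that $\bG$ is embedded, over $\Fbar$, as a closed subgroup of
$\GL_n$.  The weights of a maximal torus of $\bG$ on $\Fbar{}^n$ then
generate its character lattice.  Thus, for $\gamma \in \bG(\Fbar)$,
the character values of $\gamma\semi$ form the subgroup of
$\Fbar{}^\times$ generated by the eigenvalues of $\gamma$.
\end{rk}

\subsection{Stabilisers and their models}
\label{subsec:facts}

We use three standard facts.  They hold over $F$, and equally over
its finite extensions.

\begin{enumerate}
\item[(A)]
For $x \in \BB(\bG, F)$, there is a smooth affine $F_0$-group scheme
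$\cG_x$, with generic fibre $\bG$, such that
$\cG_x(L_0) = \stab_{\bG(L)}(x)$ for all unramified $L/F$.  The group
$\bG(L)_x^+$ consists of the points that reduce into the unipotent
radical of the special fibre $\ol\cG_x$.  The quotient of $\ol\cG_x$
by that radical is $\sG_x$; this is how $\sG_x$ acquires its
structure of algebraic group.  See \cite[\S\S 4.6 and 5.1]{bt}, or
the summaries in \cite[\S\S 3.4--3.5]{tits} and
\cite[\S\S 1.8--1.9 and 1.13]{prasad}.

\item[(B)]
A flat affine $F_0$-group scheme of finite type is isomorphic to a
closed subgroup scheme of some $\GL_n$ over $F_0$.  See
\cite[\S 1.4.5]{bt}.  (As over a field, one lets the group act on a
finitely generated subcomodule of its coordinate ring that contains a
set of algebra generators.  This module is torsion-free, hence free.)

\item[(C)]
Suppose that $\bT$ is a maximal torus of $\bG$ that is $F$-split.  A
Chevalley system provides $F$-isomorphisms $e_\alpha$ from the
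additive group to the root subgroups, and an identification of the
apartment of $\bT$ with $\bX_*(\bT) \otimes \mathbb R$.  For $y$ in
this apartment, $G_y^+$ contains every element of $\bT(F)$ whose
character values lie in $F_{0+}^\times$, and every $e_\alpha(c)$ with
$c \in F$ and $\langle\alpha, y\rangle + \ord(c) > 0$.  See
\cite[\S 4.6]{bt} and \cite[\S 2.6]{moy-prasad}.
\end{enumerate}

\subsection{Topological unipotence}

It is familiar that a unipotent element can be contracted into a
pro-unipotent radical by a cocharacter; see, for example,
\cite[Remark 2.13]{spice}.  The same device works in the presence of
a toral factor.

\begin{lm}
\label{lem:borel}
Suppose that
\begin{itemize}
\item $\bB$ is a Borel $\Fbar$-subgroup of $\bG$, with unipotent
radical $\bU$ and a maximal torus $\bT$,
\item $t \in \bT(\Fbar)$ has all its character values in
$\Fbar_{0+}^\times$, and
\item $v \in \bU(\Fbar)$.
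\end{itemize}
Then $tv \in \bG(E)_y^+$ for some finite extension $E/F$ and some
$y \in \BB(\bG, E)$.
\end{lm}

\begin{proof}
Choose a finite extension $E/F$ over which $\bB$, $\bT$, $t$, and $v$
are defined and $\bT$ is split, and apply (C) over $E$.  Write
$v = \prod_\alpha e_\alpha(c_\alpha)$, where $\alpha$ runs over the
roots of $\bT$ in $\bU$ and $c_\alpha \in E$.  If $y$ is a large
enough multiple of a cocharacter that pairs positively with all these
roots, then $\langle\alpha, y\rangle + \ord(c_\alpha) > 0$ for each
of them.  Thus $\bG(E)_y^+$ contains $v$ as well as $t$.
\end{proof}

\subsection{Existence and reduction}

We can now prove \cite[Theorem 2.38]{spice}.

\begin{thm}
\label{thm:main}
Let $x \in \BB(\bG, F)$.  Every $\gamma \in \stab_G(x)$ has a
topological $F$-Jordan decomposition
$\gamma = \gamma\tsemi\gamma\tunip$ whose factors lie in
$\stab_G(x)$, and whose image in $\sG_x(\ff)$ is the Jordan
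decomposition of the image of $\gamma$, with $\gamma\tsemi$ giving
the semisimple part and $\gamma\tunip$ the unipotent part.
\end{thm}

\begin{proof}
By (A) and (B), we may regard $\cG_x$ as a closed subgroup scheme of
$\GL_n$ over $F_0$.  An integral matrix satisfies the equations of
$\cG_x$ in $F_0$ if and only if it satisfies them in $\Fbar$, so
\begin{equation}
\tag{$**$}
\stab_G(x) = \cG_x(F_0) = \bG(\Fbar) \cap \GL_n(F_0).
\end{equation}
Put
$$
\gamma\tsemi = \tau(\gamma)
\qquad\text{and}\qquad
\gamma\tunip = \tau(\gamma)^{-1}\gamma.
$$
By Lemma \ref{lem:matrix}, these are commuting elements of
$\GL_n(F_0)$, and their reductions are the semisimple and unipotent
parts of $\ol\gamma$ in $\GL_n(\ff)$.

Since $\bG$ is connected, $\gamma$ lies in a Borel $\Fbar$-subgroup
$\bB$.  Then $\gamma\semi$ lies in a maximal torus $\bT$ of $\bB$,
and $\gamma\unip$ lies in the unipotent radical of $\bB$ (see
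\cite[Theorems 11.10, 4.4, and 10.6]{borel}).  By Remark
\ref{rem:values}, the character values of $\gamma\semi$ are units.
Since $\tau$ is multiplicative on units, there is a point $s$ of
$\bT(\Fbar) = \Hom(\bX^*(\bT), \Fbar{}^\times)$ such that
$$
\chi(s) = \tau(\chi(\gamma\semi))
\qquad\text{for all $\chi \in \bX^*(\bT)$.}
$$
The $\chi$-weight space of $\bT$ in $\Fbar{}^n$ is contained in the
generalised $\chi(\gamma\semi)$-eigenspace of $\gamma$, so $s$ and
$\tau(\gamma)$ act on it by the same scalar.  The weight spaces span
$\Fbar{}^n$, so $\gamma\tsemi = s$.

By ($**$), it follows that $\gamma\tsemi$, hence also $\gamma\tunip$,
belongs to $\stab_G(x)$.  Further, $\gamma\tsemi$ lies in $\bT$
together with $\gamma\semi$, and its character values lie in $\cF$.
The other factor is
$\gamma\tunip = (s^{-1}\gamma\semi)\gamma\unip$, and every character
value of $s^{-1}\gamma\semi$ has residue $1$.  By Lemma
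\ref{lem:borel}, $\gamma\tunip$ is topologically $F$-unipotent.  We
therefore have a topological $F$-Jordan decomposition.

Homomorphisms of linear algebraic groups, connected or not, preserve
Jordan decompositions \cite[Theorem 4.4]{borel}.  Applied to the
inclusion $\ol\cG_x \to \GL_n$, this shows that
$\ol\gamma = \ol{\gamma\tsemi}\cdot\ol{\gamma\tunip}$ is the Jordan
decomposition in $\ol\cG_x(\ff)$.  Applied to the quotient map
$\ol\cG_x \to \sG_x$, it gives the last assertion.
\end{proof}

\subsection{Uniqueness and tameness}
\label{subsec:unique}

The construction above involved a point of the building and an
embedding in $\GL_n$.  The next result shows that its outcome depends
on neither.  In particular, it contains
\cite[Proposition 2.24]{spice}.

\begin{pn}
\label{prop:unique}
Fix any closed $F$-embedding of $\bG$ in a general linear group.
Suppose that $\gamma = su = us$, where $s \in G$ is absolutely
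$F$-semisimple and $u \in G$ is topologically $F$-unipotent.  Then
the eigenvalues of $\gamma$ are units, and $s = \tau(\gamma)$.
\end{pn}

\begin{proof}
Say that $u \in \bG(E)_y^+$.  In the auxiliary embedding obtained by
applying (A) and (B) to $y$ over $E$, the element $u$ is integral
with unipotent reduction, so its eigenvalues lie in
$\Fbar_{0+}^\times$.  By Remark \ref{rem:values}, the same is true in
the given embedding.

Now $s$ is diagonalisable, with eigenvalues in $\cF$.  Its
$\zeta$-eigenspace is stable under $u$, and $\gamma$ acts there as
$\zeta u$.  Thus every eigenvalue $\lambda$ of $\gamma$ on that space
is a unit with $\tau(\lambda) = \zeta$, and so $\tau(\gamma)$ acts
there by $\zeta$.
\end{proof}

We obtain \cite[Lemma 2.35]{spice}, a step in the original proof of
Theorem \ref{thm:main}, as a consequence of that theorem.

\begin{cor}
If $\gamma = \gamma\tsemi\gamma\tunip$ is a topological $F$-Jordan
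decomposition, then the fixed points of $\gamma$ in $\BB(\bG, F)$ are
exactly the common fixed points of $\gamma\tsemi$ and $\gamma\tunip$.
\end{cor}

\begin{proof}
If $\gamma$ fixes $x$, then Theorem \ref{thm:main} gives a
decomposition whose factors fix $x$.  By Proposition
\ref{prop:unique}, it is the given one.  The converse is clear.
\end{proof}

Finally, we give a direct proof of \cite[Corollary 2.37]{spice}.
Write $\Ftame$ for the maximal tamely ramified extension of $F$ in
$\Fbar$.

\begin{pn}
Every absolutely $F$-semisimple element $s \in G$ lies in an
$\Ftame$-split torus of $\bG$.
\end{pn}

\begin{proof}
Choose a maximal $F$-torus $\bT$ containing $s$, by applying
\cite[Theorem 18.2]{borel} to the connected centraliser of $s$.  Let
$p$ be the characteristic of $\ff$.  If $p = 0$, then
$\Ftame = \Fbar$, and $\bT$ is as required.

If $p > 0$, then the absolute Galois group of $\Ftame$ acts on
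$\bX^*(\bT)$ through a finite $p$-group $\Gamma$.  Let $Y$ be the
kernel of $\chi \mapsto \sum_{\sigma \in \Gamma} \sigma\chi$.  The
quotient $\bX^*(\bT)/Y$ is torsion-free, with trivial action of
$\Gamma$, so it is the character lattice of an $\Ftame$-split
subtorus $\bS$ of $\bT$.  Since $s$ is $F$-rational and its character
values lie in $\Fun$, we have $(\sigma\chi)(s) = \chi(s)$ for all
$\sigma \in \Gamma$ and $\chi \in \bX^*(\bT)$.  For $\chi \in Y$,
this gives $\chi(s)^{|\Gamma|} = 1$.  As $\cF \cong \ol\ff{}^\times$
has no $p$-torsion, $\chi(s) = 1$.  Thus $s$ lies in $\bS$.
\end{proof}

\end{document}
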